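\documentclass[prd,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Ab}{\overline{A}}

\begin{document}

\title{A calorimetric one parameter law for the viscosity of supercooled liquids, with two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The viscosities of many supercooled liquids follow Nussinov's form $\eta\propto1/\erfc[(T_m-T)/(\sqrt2\,\Ab T)]$, with $T_m$ the melting temperature. Existing derivations assume a Gaussian energy distribution, fit its width $\Ab$, and average the fluidity over it. We keep the premise that only matter above the melting energy flows, and apply it to regions of $n$ cells in an interacting, elastically coupled medium. For every reversible thermal dynamics under which molten regions equilibrate, we prove upper and lower bounds on the viscosity measured by a falling sphere. The bounds hold in almost every individual run, even if the structure is completely frozen away from the molten regions. They give $\eta\propto1/\erfc\sqrt{\Psi}$, where $k_B\Psi=n\int_T^{T_m}c(T')(1/T-1/T')\,dT'$ and $c$ is the specific heat. The relative error in the exponent vanishes for large $n$, and we give explicit bounds at finite $n$. The earlier form emerges as a limit, with $\Ab=\sqrt{k_B/[nc(T_m)]}$. Within this class of systems, it has the correct exponent over a range of finite supercooling if and only if $c\propto T^{-2}$.
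\end{abstract}

\maketitle

\section{Introduction}

Between its melting temperature $T_m$ and its glass transition temperature $T_g$, the viscosity of a liquid may grow by fourteen orders of magnitude while its thermodynamic properties change little \cite{angell}. Entropic, kinetic, and elastic theories all reproduce this growth, e.g., \cite{ag,ecg,dyreRMP}, and fits alone have not decided among them \cite{pica}. A particularly economical description was proposed by Nussinov \cite{N}:
\begin{equation}
\label{old}
\eta(T)=\frac{\eta(T_m)}{\erfc(y/\sqrt2)},\qquad y\equiv\frac{T_m-T}{\Ab\,T}.
\end{equation}
The premise is that only states above the melting energy flow, so that the fluidity $1/\eta$ measures their weight. Eq. (\ref{old}) collapses the data of 45 liquids over sixteen decades \cite{W1,W2}. Later work addressed how cooling may broaden the energy distribution of a whole sample \cite{N2,N3}. The most recent formulation uses instead a distribution of local temperatures trapped during the quench \cite{TN}.

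Three steps remain unproven in these works. First, the distribution is taken to be Gaussian on maximum entropy grounds, although at $T_g$ it is needed almost eight standard deviations from its mean. Second, its width is taken to be linear in $T$, with a fitted coefficient. Third, the measured fluidity is equated with the average fluidity. If the distribution is that of the conserved energy of the sample, then a single run yields either a liquid or a solid, and the average describes neither. If it is a frozen spatial distribution, then rare liquid pockets are surrounded by solid and there is no steady flow (Section \ref{sec:dh}).

Here we resolve all three issues for a broad class of disorder free, coarse grained systems. Our central result, Eq. (\ref{main}), replaces $y^2/2$ in Eq. (\ref{old}) by
\begin{equation}
\label{Psi}
\Psi(T)=\frac{n}{k_B}\int_T^{T_m}c(T')\Big(\frac1T-\frac1{T'}\Big)dT',
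\end{equation}
where $c$ is the specific heat and the region size $n$ is the single parameter. The result is a theorem about this class of systems. We do not derive the class from the atomic Hamiltonian, and we report no fits to data.

Several ingredients have a history. Flow triggered by a region crossing an energy threshold goes back to Goldstein, Brawer, B\"assler, and Dyre \cite{goldstein,brawer,bassler,dyre}. In those models the activation energy is the threshold minus the mean energy of a region, which is also the slope of $\Psi$. They treat a single region and identify its relaxation time with that of the liquid. Elastic coupling has been included through effective medium approximations and simulations, e.g., \cite{srm,ob}. Mobile droplets underlie rigorous estimates of time scales in kinetically constrained models with noninteracting equilibrium states \cite{blondel,hmt,shapira}, and we borrow that idea. Our mechanical estimates follow the pattern of the Voigt and Reuss bounds \cite{hill}. What is new, to our knowledge, is a proof that the {\it hydrodynamic viscosity} of an interacting, elastically coupled medium obeys such a law. The proof fixes the constant in the exponent and, for regions of concave entropy, also bounds the prefactor.

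\section{The Hamiltonian and its molten regions.}
\label{sec:H}

We divide space into unit cells labeled by $\mathbb Z^3$. Each cell carries discrete or continuous classical variables, and $\omega$ denotes their configuration. The Hamiltonian $H(\omega)$ is translationally invariant and of finite range. We describe the supercooled liquid at temperature $T=1/(k_B\beta)$ by a Gibbs state $\mu$ of $H$. As usual for a metastable phase, $H$ is to be viewed as an effective Hamiltonian from which the crystal has been excluded.

A {\it region} $B_x$ is the translate by $x\in\mathbb Z^3$ of a fixed cube of $n=\ell^3$ cells. Different regions overlap. Let $H_x$ be the sum of the terms of $H$ that involve $B_x$. Given the configuration $\xi$ outside $B_x$, the region is canonically distributed. We denote its partition function, internal energy, and heat capacity by $Z_\xi$, $E_\xi(T)$, and $C_\xi(T)$. The region is {\it molten} if
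\begin{equation}
\label{molten}
H_x\ge E_\xi(T_m),
\end{equation}
that is, if its instantaneous energy corresponds to a temperature at or above melting. We set $m_x=1$ in this case and $m_x=0$ otherwise. Let $p_\xi(T)$ be the probability of Eq. (\ref{molten}) given $\xi$, and let
\begin{equation}
p_-=\inf_\xi p_\xi,\qquad p_+=\sup_\xi p_\xi .
\end{equation}
We take $p_->0$, which is verified in each case treated in Section \ref{sec:prob}. Our first assumption expresses the absence of thermodynamic singularities on the liquid branch.

{\bf (A)} On an interval $[T_1,T_2]$ with $0<T_1<T_m<T_2$, there is a continuous $c(T)>0$ for which
\begin{equation}
\label{delta}
\delta\equiv\sup_{\xi,T}\Big|\frac{C_\xi(T)}{nc(T)}-1\Big|\to0\quad\mbox{as }\ell\to\infty .
\end{equation}

For independent cells and for harmonic Hamiltonians, $\delta=0$. When a cluster expansion converges on the interval, $\delta={\cal O}(1/\ell)$. Assumption {\bf (A)} is not used until Section \ref{sec:prob}.

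\section{Thermal motion and stress relaxation.}
\label{sec:dyn}

The configuration evolves as a stationary Markov process obeying detailed balance with respect to $\mu$. Its evolution operator is $e^{-t{\cal L}}$, where ${\cal L}\ge0$ is self-adjoint on $L^2(\mu)$. We write ${\cal E}(h)=\langle h{\cal L}h\rangle$ for the associated Dirichlet form.

For a nearest neighbor pair $b=(x,x')$, consider the following move. If neither $B_x$ nor $B_{x'}$ is molten, nothing happens. Otherwise, the block $B_x\cup B_{x'}$ is redrawn from $\mu$, conditioned on its exterior and on at least one of the two regions being molten. Averaging over the outcome defines a conditional expectation $\Pi_b$, which is an orthogonal projection.

{\bf (B)} A molten region equilibrates, together with an adjacent layer of cells, at a rate of at least $\gamma>0$. Precisely, for all $h$,
\begin{equation}
\label{B}
{\cal E}(h)\ge\gamma\sum_b\langle(h-\Pi_bh)^2\rangle .
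\end{equation}

Equality holds for the {\it minimal dynamics} ${\cal L}=\gamma\sum_b(1-\Pi_b)$, in which nothing moves unless it lies in or next to a molten region. Any further reversible process, such as heat conduction, only increases ${\cal E}$ and is thus allowed. Appendix \ref{app:strict} dispenses with the adjacent layer.

{\bf (C)} The material is incompressible, has a shear modulus $G$, and relaxes stress only where it is molten. The deviatoric stress $\sigma$ obeys Maxwell's equation,
\begin{equation}
\label{maxwell}
\frac{\dot\sigma}{G}+\varphi\,\sigma=\nabla v+\nabla v^{T},\quad
\varphi({\bf r})=\frac1{n\eta'}\sum_{x:\,B_x\ni{\bf r}}m_x .
\end{equation}

Fully molten material thus has the viscosity $\eta'$, while material covered by no molten region is an elastic solid. We work in linear response and take the process $\omega(t)$ to be unaffected by the probe and the stress that it induces. The kinetic and elastic constants will enter only through
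\begin{equation}
\label{lambda}
\lambda\equiv\frac{G}{\gamma\,\ell\,\eta'} .
\end{equation}

\section{Long time averages and the transport of molten regions.}
\label{sec:lta}

We do not assume ergodicity. By Birkhoff's theorem, the long time average of a bounded stationary quantity is its conditional expectation given the invariant events. For a Markov process, these events are of the form $\omega(0)\in I$, where the indicator $1_I$ is conserved. A bound on the average that holds in every such {\it sector} $I$ with $\mu(I)>0$ therefore holds for the long time average in almost every run.

In this section and the next, $\langle\cdot\rangle$ is the average over $\mu$ conditioned on an arbitrary sector. Since ${\cal E}(1_I)=0$, Eq. (\ref{B}) gives $\Pi_b1_I=1_I$. Multiplication by $1_I$ thus commutes with each $\Pi_b$ as well as with ${\cal L}$, and Eq. (\ref{B}) remains valid within the sector.

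We will establish two inequalities. At every point ${\bf r}$ and for every $h$,
\begin{align}
\label{key1}
\langle\varphi\rangle&\le p_+/\eta',\\
\label{key2}
\langle h\rangle^2&\le\frac{(1+\lambda)\eta'}{p_-}\Big[\langle\varphi h^2\rangle+\frac{{\cal E}(h)}G\Big].
\end{align}
The idea is to compare a typical state with a locally molten one by carrying the molten region off to infinity. We never need to estimate the time required to create such a region.

\subsection{A single step.}

Let $g_x=m_x/p_\xi$, with $\xi$ the exterior of $B_x$. Then $0\le g_x\le1/p_-$, and under $\mu$ the conditional mean of $g_x$ given $\xi$ equals one. This has two consequences.

{\bf (i)} If $x$ and $x'$ are far enough apart, then $g_{x'}$ depends only on the exterior of $B_x$. The functions $g_x-1$ and $g_{x'}-1$ are then orthogonal in $L^2(\mu)$. Splitting $\mathbb Z^3$ into finitely many sparse sublattices and applying Bessel's inequality to $h1_I$ on each, we find that
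\begin{equation}
a(x)\equiv\langle(g_x-1)h\rangle
\end{equation}
is square summable.

{\bf (ii)} For neighbors $b=(x,x')$, the difference $g_x-g_{x'}$ vanishes unless one of the two regions is molten. Its conditional mean given the exterior of $B_x\cup B_{x'}$ is $1-1=0$. Hence $\Pi_b(g_x-g_{x'})=0$, and
\begin{equation}
\label{step}
a(x)-a(x')=\langle(g_x-g_{x'})(h-\Pi_bh)\rangle .
\end{equation}

Neither statement requires decay of correlations. This is the benefit of dividing $m_x$ by its conditional probability.

For $h=1$, Eq. (\ref{step}) shows that $a$ is constant. Being square summable, it vanishes. Thus $\langle g_x\rangle=1$ in every sector. Since $m_x\le p_+g_x$, Eq. (\ref{key1}) follows.

We also obtain $\langle(g_x-g_{x'})^2\rangle\le\langle g_x^2+g_{x'}^2\rangle\le2/p_-$. For general $h$, Eqs. (\ref{B}, \ref{step}) and the Cauchy--Schwarz inequality then yield
\begin{equation}
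\label{grad}
\sum_b[a(x)-a(x')]^2\le\frac{2\,{\cal E}(h)}{\gamma p_-}.
\end{equation}

\subsection{Escape to infinity.}

Fix ${\bf r}$. Let $w(x)=1/n$ if $B_x\ni{\bf r}$ and $w(x)=0$ otherwise, and set $g=\sum_xw(x)g_x$. In Fourier space, the left side of Eq. (\ref{grad}) is $\int_k\Omega|\hat a|^2$. Here $\int_k=\int_{[-\pi,\pi]^3}d^3k/(2\pi)^3$ and
\begin{equation}
\Omega(k)=4\sum_{j=1}^3\sin^2(k_j/2)\ge4k^2/\pi^2 .
\end{equation}
The weights obey $|\hat w|\le1$ and $\int_k|\hat w|^2=1/n$. Under these constraints, $\int_k|\hat w|^2/k^2$ is largest when $|\hat w|=1$ on the ball of radius $k_0=(6\pi^2/n)^{1/3}<4/\ell$. Therefore
\begin{equation}
\int_k\frac{|\hat w|^2}{\Omega}\le\frac{k_0}8<\frac1{2\ell}.
\end{equation}
This is where three dimensions are needed. Combining this with Eq. (\ref{grad}),
\begin{equation}
\label{far}
\langle(g-1)h\rangle^2=\Big|\int_k\hat w^*\hat a\Big|^2\le\frac{{\cal E}(h)}{\gamma\ell p_-}.
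\end{equation}
On the other hand, $\langle g\rangle=1$ and $0\le g\le\eta'\varphi/p_-$, so that
\begin{equation}
\label{near}
\langle gh\rangle^2\le\langle gh^2\rangle\le\frac{\eta'}{p_-}\langle\varphi h^2\rangle .
\end{equation}
Finally, we write $\langle h\rangle=\langle gh\rangle-\langle(g-1)h\rangle$ and use $(\sqrt{a_1b_1}+\sqrt{a_2b_2})^2\le(a_1+a_2)(b_1+b_2)$ with $b_1=\langle\varphi h^2\rangle$ and $b_2={\cal E}(h)/G$. Eqs. (\ref{far}, \ref{near}) then give Eq. (\ref{key2}).

\section{From the falling sphere to the viscosity.}
\label{sec:sphere}

As in \cite{N}, we define the viscosity through the velocity $V$ of a rigid no-slip sphere of radius $R$. The force $Fe^{zt}$ is switched on adiabatically from $t=-\infty$, with $z>0$. Let $v_{l.t.a.}$ be the long time average of $e^{-zt}V(t)$ in one run. We set
\begin{equation}
\label{stokes}
\eta=\lim_{z\to0}\frac F{6\pi R\,v_{l.t.a.}} .
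\end{equation}
Our bounds hold for all limit points along any given sequence $z\to0$, so the existence of the limit need not be assumed. Elastic interactions and inertia are both retained.

\subsection{The averaged equations of motion.}

We consider divergence free velocity fields that are rigid inside the sphere, with the $L^2$ inner product weighted by the mass density. Define $Dv=(\nabla v+\nabla v^T)/\sqrt2$ and $s=\sigma/\sqrt2$, with the ordinary $L^2$ inner product outside the sphere. Define $f$ by $(f,v)=FV$. The linearized momentum balance and Eq. (\ref{maxwell}) read
\begin{equation}
\dot v=-D^\dagger s+fe^{zt},\qquad\dot s=G(Dv-\varphi s).
\end{equation}
For $Y=e^{-zt}(v,s)$, they become
\begin{equation}
\dot Y=-(z+{\cal K}+{\cal V})Y+(f,0),
\end{equation}
with ${\cal K}(v,s)=(D^\dagger s,-GDv)$ and ${\cal V}(v,s)=(0,G\varphi s)$. In the energy norm, $\|Y\|^2=\|v\|^2+\|s\|^2/G$, the operator ${\cal K}$ is skew-adjoint while ${\cal V}$ is bounded and nonnegative. There is thus a unique solution bounded at all times. It is stationary, depends only on the past of $\omega(t)$, and obeys
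\begin{equation}
\label{duhamel}
Y(0)=\int_0^\infty dt\,e^{-t(z+{\cal K})}\big[(f,0)-({\cal V}Y)(-t)\big].
\end{equation}

Let $\hat Y(\omega)=(\hat v,\hat s)$ be the mean of $Y(0)$ given $\omega(0)=\omega$. By the Markov property and detailed balance, the corresponding conditional mean of $({\cal V}Y)(-t)$ is $e^{-t{\cal L}}{\cal V}\hat Y$. Eq. (\ref{duhamel}) therefore gives
\begin{equation}
(z+{\cal L}+{\cal K}+{\cal V})\hat Y=(f,0),
\end{equation}
an instance of Kubo's stochastic Liouville equation \cite{kubo}. The self-adjoint ${\cal L}$ and the skew-adjoint ${\cal K}$ act on different variables, so $\hat Y$ lies in the domain of each. Eliminating the stress, we obtain
\begin{align}
\label{veq}
&(z+{\cal L})\hat v+D^\dagger{\cal N}D\hat v=f,\\
&{\cal N}\equiv\big[(z+{\cal L})/G+\varphi({\bf r})\big]^{-1}.
\end{align}
At each ${\bf r}$, ${\cal N}$ is a bounded positive operator on functions of $\omega$. Eq. (\ref{veq}) is symmetric and positive. Consequently,
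\begin{align}
\label{var}
F\langle e^{-zt}V\rangle=\max_u\big\langle&2(f,u)-(u,(z+{\cal L})u)\nonumber\\
&-(Du,{\cal N}Du)\big\rangle ,
\end{align}
where the trial velocity field $u$ may depend on $\omega$.

\subsection{Two-sided bounds.}

For comparison, define
\begin{equation}
M_z(\eta_*)=\sup_u\big[2(f,u)-z\|u\|^2-\eta_*\|Du\|^2\big],
\end{equation}
with $u$ independent of $\omega$. This is the variational problem for a uniform Newtonian fluid of viscosity $\eta_*$. As $z\downarrow0$, it increases to the Stokes value $F^2/(6\pi R\eta_*)$.

To bound Eq. (\ref{var}) from below, we take $u$ independent of $\omega$. Then ${\cal L}u=0$ and ${\cal N}$ enters only through $\langle h\rangle$, where $h={\cal N}1$. Now
\begin{equation}
\langle h\rangle=\langle h{\cal N}^{-1}h\rangle\ge\langle\varphi h^2\rangle+{\cal E}(h)/G .
\end{equation}
By Eq. (\ref{key2}), $\langle h\rangle\le\eta_+\equiv(1+\lambda)\eta'/p_-$. Thus Eq. (\ref{var}) is at least $M_z(\eta_+)$.

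To bound it from above, let $\psi$ be any component of $Du$ at ${\bf r}$. By the Cauchy--Schwarz inequality and Eq. (\ref{key1}),
\begin{equation}
\langle\psi\rangle^2\le\langle\psi{\cal N}\psi\rangle\langle{\cal N}^{-1}1\rangle\le\langle\psi{\cal N}\psi\rangle/\eta_-,
\end{equation}
with $1/\eta_-\equiv z/G+p_+/\eta'$. Moreover, $\langle(u,(z+{\cal L})u)\rangle\ge z\|\langle u\rangle\|^2$, and $\langle(f,u)\rangle=(f,\langle u\rangle)$. Thus Eq. (\ref{var}) is at most $M_z(\eta_-)$.

Both bounds are independent of the sector, so they apply to $Fv_{l.t.a.}$ in almost every run. Letting $z\to0$, we arrive at
\begin{equation}
\label{bounds}
\boxed{\frac{\eta'}{p_+(T)}\le\eta(T)\le(1+\lambda)\frac{\eta'}{p_-(T)}.}
\end{equation}
This holds for any finite range Hamiltonian, any region size, and any temperature. It replaces the postulated average of the fluidity. The factor $1+\lambda$ does not depend on how rare the molten regions are, so there is no percolation threshold.

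\section{The probability of local melting.}
\label{sec:prob}

We evaluate $p_\xi$ by Cram\'er's method, reweighting the canonical ensemble to $\beta_m=1/(k_BT_m)$. Let
\begin{equation}
X=\frac{H_x-E_\xi(T_m)}{T_m\sqrt{k_BC_\xi(T_m)}},\quad
y_\xi=\frac{T_m-T}T\sqrt{\frac{C_\xi(T_m)}{k_B}} .
\end{equation}
In the canonical average $\langle\cdot\rangle_m$ at $T_m$ and fixed $\xi$, the variable $X$ has zero mean and unit variance. Identically,
\begin{equation}
\label{tilt}
p_\xi=e^{-\Psi_\xi}J(y_\xi),\qquad J(y)\equiv\langle e^{-yX}1_{X\ge0}\rangle_m,
\end{equation}
where
\begin{equation}
\Psi_\xi=\ln\frac{Z_\xi(\beta)}{Z_\xi(\beta_m)}+(\beta-\beta_m)E_\xi(T_m).
\end{equation}
Both $\Psi_\xi$ and its first $\beta$ derivative vanish at $\beta_m$. Its second derivative is $k_BT^2C_\xi$. Integrating twice gives Eq. (\ref{Psi}) with $nc$ replaced by $C_\xi$. We now {\it define}
\begin{equation}
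\label{A}
\Ab=\sqrt{\frac{k_B}{nc(T_m)}},
\end{equation}
and take $y$ as in Eq. (\ref{old}). For $T_1\le T\le T_m$, assumption {\bf (A)} then gives
\begin{equation}
\label{close}
|\Psi_\xi-\Psi|\le\delta\,\Psi,\qquad|y_\xi^2-y^2|\le\delta\,y^2 .
\end{equation}
The reduced temperature of Eq. (\ref{old}) has appeared with no assumption about the width of a distribution.

\subsection{Large regions.}

We claim that there is a sequence $\varepsilon_\ell\to0$ for which
\begin{equation}
\label{asym}
\Big|\ln\frac{2p_\xi(T)}{\erfc\sqrt{\Psi(T)}}\Big|\le\varepsilon_\ell\,[1+\Psi(T)]
\end{equation}
for all $\xi$ and all $T\in[T_1,T_m]$. Approximations of this form are familiar for sums of independent variables \cite{lr}. Here we need only {\bf (A)}.

Take any sequence of triples $(\ell,\xi,T)$ with $\ell\to\infty$. For fixed real $\theta$, the quantity $\ln\langle e^{-\theta X}\rangle_m$ equals $\Psi_\xi$ at the temperature for which $y_\xi=\theta$. That temperature tends to $T_m$, so by {\bf (A)} this quantity tends to $\theta^2/2$. Hence $X$ converges in distribution to a standard normal variable. Passing to a subsequence, we may suppose that $y\to y_*\in[0,\infty]$.

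If $y_*<\infty$, then $T\to T_m$ and both $\Psi$ and $\Psi_\xi$ tend to $y_*^2/2$. By Eq. (\ref{tilt}),
\begin{equation}
p_\xi\to\int_0^\infty\frac{dX}{\sqrt{2\pi}}\,e^{-(X+y_*)^2/2}=\frac12\erfc\frac{y_*}{\sqrt2}.
\end{equation}
The left side of Eq. (\ref{asym}) therefore tends to zero.

If $y_*=\infty$, we use
\begin{equation}
1\ge J(y_\xi)\ge e^{-y_\xi}\langle1_{0\le X\le1}\rangle_m,
\end{equation}
which gives $\ln J={\cal O}(y)$. Since $T^2c(T)$ is bounded below on $[T_1,T_m]$, $\Psi$ is at least a constant times $y^2$. Both $\ln p_\xi$ and $\ln\erfc\sqrt\Psi$ are then $-\Psi[1+o(1)]$.

In either case, the left side of Eq. (\ref{asym}) divided by $1+\Psi$ tends to zero along the subsequence. As the original sequence was arbitrary, the claim follows.

\subsection{Regions of any size.}

Suppose that, for every $\xi$, the region has a density of states whose logarithm is concave in the energy. This is the usual condition of thermodynamic stability. Then $X$ has a log-concave density. In Appendix \ref{app:concave}, we show that for all $y\ge0$,
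\begin{equation}
\label{J}
\frac32\Big(1+\frac y2\Big)\le\frac1{J(y)}\le e\,(1+\sqrt3\,y).
\end{equation}

One interacting case is exactly solvable. Let $H_x$ be quadratic in the variables of the region, with a positive definite quadratic part. By equipartition, $C_\xi/k_B=1/\Ab^2$ is half the number of these variables. The quantity $\beta(H_x-\min H_x)$ has a gamma distribution of shape $1/\Ab^2$. Thus, for every $\xi$,
\begin{equation}
\label{gamma}
p_\xi(T)=Q\Big(\frac1{\Ab^2},\frac{T_m}{\Ab^2T}\Big),
\end{equation}
with $Q(\nu,t)=\Gamma(\nu,t)/\Gamma(\nu)$ the regularized incomplete gamma function.

\section{The viscosity below melting.}
\label{sec:central}

Inserting Eq. (\ref{asym}) into Eq. (\ref{bounds}) gives our central result. {\it Under assumptions} {\bf (A)}--{\bf (C)}{\it, for each $T\in[T_1,T_m]$ and in almost every run,}
\begin{equation}
\label{main}
\boxed{\eta(T)=\frac{2\eta'\,\Theta(T)}{\erfc\sqrt{\Psi(T)}},}
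\end{equation}
{\it where $\Psi$ is given by Eq. (\ref{Psi}) and}
\begin{equation}
\label{Theta}
-\varepsilon_\ell(1+\Psi)\le\ln\Theta\le\ln(1+\lambda)+\varepsilon_\ell(1+\Psi).
\end{equation}
{\it The sequence $\varepsilon_\ell\to0$ depends neither on $T$ nor on the dynamics.}

At fixed $T<T_m$, $\Psi$ is proportional to $n$. Thus, whenever $\ln(1+\lambda)=o(n)$,
\begin{equation}
\label{exponent}
\lim_{n\to\infty}\frac{\ln[\eta(T)/\eta']}{\Psi(T)}=1 .
\end{equation}
The exponent is set by the specific heat, regardless of the elastic modulus and the kinetics.

For concave entropies no limit is needed. If $\delta<1$, Eqs. (\ref{bounds}, \ref{tilt}, \ref{close}, \ref{J}) give
\begin{align}
\label{finite}
\frac\eta{\eta'}&\ge\frac32\Big(1+\frac y2\sqrt{1-\delta}\Big)e^{(1-\delta)\Psi},\nonumber\\
\frac\eta{\eta'}&\le e(1+\lambda)\Big(1+y\sqrt{3(1+\delta)}\Big)e^{(1+\delta)\Psi}.
\end{align}
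When $\delta=0$, the two bounds differ by a factor smaller than $6.3(1+\lambda)$, however large the viscosity becomes. For harmonic Hamiltonians, Eq. (\ref{gamma}) gives, for every $n$ and every $T>0$,
\begin{equation}
\label{harm}
1\le\frac{\eta(T)}{\eta'}\,Q\Big(\frac1{\Ab^2},\frac{T_m}{\Ab^2T}\Big)\le1+\lambda .
\end{equation}

We can now determine when Eq. (\ref{old}) holds in these systems.

{\bf (i)} {\it Near melting it is an exact limit.} Let $\Ab\to0$ at fixed $y$. Then $\Psi\to y^2/2$, and Eq. (\ref{old}) holds to within a factor of $1+\lambda$. If also $\lambda\to0$, it holds exactly, with $\eta(T_m)=2\eta'$ as proposed in \cite{N}.

{\bf (ii)} {\it At finite supercooling it requires $c\propto T^{-2}$.} The exponent $y^2/2$ is quadratic in $\beta-\beta_m$, whereas
\begin{equation}
\label{curv}
\frac{d^2\Psi}{d\beta^2}=nk_BT^2c(T).
\end{equation}
The two agree on $[T_1,T_m]$ if $T^2c$ is constant there. Otherwise, no constant value of $\Ab$ makes them agree.

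The difference can be large. For constant $c$,
\begin{equation}
\label{constc}
\Psi=\frac1{\Ab^2}\Big(\frac{T_m}T-1-\ln\frac{T_m}T\Big).
\end{equation}
With $\Ab=1/16$ and $T=2T_m/3$, we have $\Psi\approx24.2$ while $y^2/2=32$. At the same $\Ab$, the Gaussian form overestimates the viscosity by about three decades. Refitting $\Ab$ absorbs part of this difference, but by {\bf (ii)} it cannot absorb all of it.

\section{The meaning and size of the single parameter.}

Eq. (\ref{A}) identifies $\Ab$ with the relative temperature fluctuation of one region. Ref. \cite{N} remarked on the resemblance of $\Ab$ to this equilibrium ratio but regarded it as superficial. In our setting the two are equal. The mean fitted value $\Ab\approx0.08$ \cite{TN} corresponds to a heat capacity of about $150\,k_B$. At $3k_B$ per atom, this is roughly fifty atoms. For regions this small, the applicable statements are the finite size bounds of Eqs. (\ref{bounds}, \ref{finite}, \ref{harm}).

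The number $\lambda$ sets the width of the bounds. If a molten block is renewed in the Maxwell time $\eta'/G$ of the melt, then $\lambda=1/\ell$. Since each cell belongs to of order $n$ blocks, a more conservative rate is $n$ times smaller, giving $\lambda=\ell^2$. For $\ell=4$, the factor $1+\lambda$ then amounts to $0.1$ and $1.2$ decades, respectively.

\section{Dynamical heterogeneities.}
\label{sec:dh}

The minimal dynamics is glassy. A cell belongs to at most $6n$ blocks, each of which is active with probability at most $2p_+$. The probability that the cell has changed by time $t$ is thus at most $12n\gamma t\,p_+$. Most of the structure stays frozen for times that grow with the same exponent $\Psi$ as the viscosity, while motion is confined to rare regions.

These regions must move for the material to flow. To see this, freeze the pattern by setting ${\cal L}=0$. Suppose that the sphere is bonded to an infinite connected set of cells on which $\varphi=0$. Eq. (\ref{veq}) gives
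\begin{equation}
F\hat V\ge\int d^3r\,\frac{|D\hat v|^2}{z/G+\varphi},
\end{equation}
with $\hat V$ the velocity of the sphere. For divergence free fields $\|D\hat v\|^2=\int|\nabla\hat v|^2$, which by Sobolev's inequality controls the $L^6$ norm of $\hat v$, and hence $\hat V$. Since $\varphi\le1/\eta'$, it follows that $\|D\hat v\|$ stays bounded as $z\to0$, while $\int_{\varphi=0}|D\hat v|^2={\cal O}(z)$. Any weak limit of $\hat v$ is therefore a single rigid motion on the sphere and the infinite solid set. Being in $L^6$, this motion vanishes. The viscosity is thus infinite even though the mean fluidity is positive. A distribution of local temperatures alone does not determine the viscosity, and some kinetic condition such as {\bf (B)} is necessary.

\section{Predictions and conclusions.}

We proved that, in a medium where molten regions flow and equilibrate, the viscosity is fixed by the probability of local melting, Eq. (\ref{bounds}). Evaluating this probability led to Eq. (\ref{main}). That law has no more fitting parameters than Eq. (\ref{old}), contains it as a limit, and corrects its exponent at finite supercooling.

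If real liquids belong to this class, three predictions follow. The first two concern the limiting curve $\ln(\eta/\eta')=\Psi$.

First, the apparent activation energy is
\begin{equation}
\frac{d\Psi}{d\beta}=n\int_T^{T_m}c(T')\,dT' .
\end{equation}
When $T^2c$ increases with $T$, this is concave in $1/T$. It is linear in $1/T$ for the exponent of Eq. (\ref{old}) and for the parabolic law \cite{ecg}. Deviations in this direction have been reported for deeply supercooled model liquids \cite{pica}, although we have made no quantitative comparison.

Second, $n$ cancels from the fragility ${\sf m}=d\log_{10}\eta/d(T_g/T)$ at $T_g$:
\begin{equation}
{\sf m}=\frac{\Delta e}{\Delta e-T_g\Delta s}\,\log_{10}\frac{\eta(T_g)}{\eta'} .
\end{equation}
Here $\Delta e$ and $\Delta s$ are the increases in the energy and entropy of the liquid between $T_g$ and $T_m$. For constant $c$ and $T_g=2T_m/3$, the prefactor is $5.3$. The exponent of Eq. (\ref{old}) gives $6$.

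Third, the law is compatible with exactly Maxwellian particle velocities, since $\mu$ is a Gibbs state. Ref. \cite{TN} associates Eq. (\ref{old}) with an excess velocity kurtosis of $3\Ab^2$. A measurement of that kurtosis would distinguish the two mechanisms.

Two matters remain open. The sharp threshold for flow and its location at $T_m$ are premises that we took from \cite{N}, and our proofs apply equally to any other threshold temperature. The size $n$ is also an input that we have not computed from the interatomic forces.

\appendix

\section{Table of assumptions and results}

\begin{center}
\begin{tabular}{|p{0.43\columnwidth}|p{0.47\columnwidth}|}
\hline
Assumptions & Results\\
\hline
Gibbs state of a finite range $H$ with $p_->0$, {\bf (B)}, and {\bf (C)}. & Eq. (\ref{bounds}), in almost every run.\\
\hline
In addition, {\bf (A)}. & Eqs. (\ref{main}, \ref{Theta}).\\
\hline
In addition, a concave entropy. & Eq. (\ref{finite}), for any $n$ with $\delta<1$.\\
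\hline
Harmonic $H$, {\bf (B)}, and {\bf (C)}. & Eq. (\ref{harm}), for all $n$ and $T$.\\
\hline
Bounded interactions, {\bf (A)}, {\bf (C)}, and equilibration only inside molten regions, with $\ln(1+\lambda)=o(n)$. & Eq. (\ref{exponent}), by Appendix \ref{app:strict}.\\
\hline
\end{tabular}
\end{center}

\section{Concave entropies.}
\label{app:concave}

We prove Eq. (\ref{J}). Let $X$ have a log-concave density $\rho$ with zero mean, unit variance, and distribution function $\Phi$. We use the following known facts. Both $\Phi$ and $1-\Phi$ are log-concave, and $q\equiv{\rm Prob}(X\ge0)$ lies between $1/e$ and $1-1/e$ \cite{lv}. The function $\rho\circ\Phi^{-1}$ is concave on $(0,1)$, and the density at the median is at least $1/\sqrt{12}$ \cite{bobkov}. Together, these give
\begin{equation}
\rho(0)\ge\frac{2\min(q,1-q)}{\sqrt{12}}\ge\frac1{e\sqrt3}.
\end{equation}
For $t\ge0$, let $S(t)=[1-\Phi(t)]/q$. Integrating by parts,
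\begin{equation}
J(y)=q\Big[1-y\int_0^\infty e^{-yt}S(t)\,dt\Big].
\end{equation}
Since $\ln S$ is concave, $S(t)\le e^{-t\rho(0)/q}$. Hence
\begin{equation}
\frac1{J(y)}\le\frac1q+\frac y{\rho(0)}\le e\,(1+\sqrt3\,y).
\end{equation}

For the other direction, let $\alpha=\int_0^\infty S\,dt$. The difference $S(t)-e^{-t/\alpha}$ integrates to zero. By concavity of $\ln S$, it changes sign at most once, from positive to negative. Its integral against a decreasing function is thus nonnegative, and against an increasing function nonpositive. Choosing $e^{-yt}$ and $2t$ gives
\begin{equation}
J(y)\le\frac q{1+\alpha y},\qquad\langle X^21_{X\ge0}\rangle_m\le2q\alpha^2 .
\end{equation}
The second inequality also applies to $-X$. Because the mean is zero, $q$ and $\alpha$ are then replaced by $1-q$ and $q\alpha/(1-q)$. Adding the two versions yields $1\le2q\alpha^2/(1-q)$, so that $\alpha^2\ge1/[2(e-1)]>1/4$. As $1/q\ge e/(e-1)>3/2$, the lower bound in Eq. (\ref{J}) follows.

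\section{Equilibration confined to molten regions.}
\label{app:strict}

Assumption {\bf (B)} lets a molten region rearrange an adjacent layer. We now show that Eq. (\ref{exponent}) holds without this. Let $\Pi_x$ redraw $B_x$ alone when it is molten, conditioned on its exterior and on its remaining molten. We replace Eq. (\ref{B}) by
\begin{equation}
\label{Bprime}
{\cal E}(h)\ge\gamma\sum_x\langle(h-\Pi_xh)^2\rangle .
\end{equation}
This also covers dynamics made of small local moves. If the moves inside $B_x$ that keep it molten have a spectral gap of at least $\Delta$ for every exterior, then Eq. (\ref{Bprime}) holds with $\gamma=\Delta/n$, since each move lies inside at most $n$ regions. We assume {\bf (A)}, {\bf (C)}, and that the individual terms of $H$ are bounded.

Let $O_x$ be the core of side $\ell-2$ concentric with $B_x$. It lies inside $B_{x'}$ whenever $x'$ is $x$ or a neighbor of $x$. Fix $0<\epsilon<T_2-T_m$. We call the core {\it hot} if it satisfies the analog of Eq. (\ref{molten}) at the temperature $T_m+\epsilon$.

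For large $\ell$, a hot core makes all of these $B_{x'}$ molten. Indeed, the energies of the core and of the region differ by ${\cal O}(\ell^2)$. So do the logarithms of their partition functions, for any two exteriors. The second $\beta$ derivatives of these logarithms are ${\cal O}(\ell^3)$ by {\bf (A)}. Taylor's formula with a step $\ell^{-1/2}$ then shows that the two internal energies at $T_m$ differ by ${\cal O}(\ell^{5/2})$. The excess energy of a hot core is at least a constant times $\epsilon\ell^3$, which dominates both corrections.

Let $\tilde g_x$ be the indicator of a hot core divided by its conditional probability given the exterior of $O_x$. Let $\tilde p_-$ be the infimum of that probability. Then $\tilde g_x\le m_x/\tilde p_-$, and
\begin{equation}
\Pi_x\tilde g_x=\Pi_x\tilde g_{x'}=g_x
\end{equation}
for each neighbor $x'$ of $x$. We may thus repeat Section \ref{sec:lta} with $\tilde g_x$ in place of $g_x$, using $\Pi_x$ for the three bonds that leave $x$ in the positive directions. This multiplies the right side of Eq. (\ref{grad}) by three. Since $\langle g_x\rangle=\langle\tilde g_x\rangle=1$ in every sector, Eq. (\ref{key1}) is unchanged. Section \ref{sec:sphere} then gives
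\begin{equation}
\frac{\eta'}{p_+}\le\eta\le(1+3\lambda)\frac{\eta'}{\tilde p_-}.
\end{equation}
By Eq. (\ref{asym}) applied to the core, $-n^{-1}\ln\tilde p_-$ tends to $\Psi/n$ evaluated with $T_m+\epsilon$ in place of $T_m$. Letting $n\to\infty$ and then $\epsilon\to0$ proves Eq. (\ref{exponent}) whenever $\ln(1+\lambda)=o(n)$.

\end{document}
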